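\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Ex}{\mathbf{E}}

\title{The Redundancy of Range Majorities in Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parameterized range majority query gives a range of a string $S[1..n]$ and a threshold $\tau$, and asks for the symbols that fill more than a fraction $\tau$ of the range. Belazzougui et al.\ (2016) achieved the optimal query time $O(1/\tau)$ in $(1+\epsilon)nH+o(n)$ bits, where $H$ is the entropy of $S$, and asked whether $nH+o(n)(H+1)$ bits suffice. We show that they do, and that the redundancy need not grow with $H$ at all. Optimal time is possible in $nH+O(n)$ bits for every alphabet size $\sigma\le n$, in $nH+\epsilon n$ bits if $\sigma=o(n)$, and in $nH+o(n)$ bits if $H=o(\sqrt{\lg n})$. We then prove that linear redundancy is necessary in general. For $\sigma=o(n)$, a structure with $w$-bit cells, $nH+o(n)$ bits and $O(1/\tau)$ cell probes per query exists if and only if $\lg\sigma=o(w)$. We also obtain optimal time in high-order compressed space. All our upper bounds hold for range minority as well.
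\end{abstract}

\section{Introduction}

Reporting the frequent items in a portion of a sequence is a basic task in data analysis. Let $S[1..n]$ be a string over $[1..\sigma]$, and let $0<\tau\le1$. A symbol is a \emph{$\tau$-majority} of $S[i..j]$ if it occurs there more than $\tau(j-i+1)$ times. Any other symbol that occurs in the range is a \emph{$\tau$-minority}. A majority query must return all the $\tau$-majorities, and a minority query must return one $\tau$-minority if there is any. The number of $\tau$-majorities is below $1/\tau$ but can be of that order, so time $O(1/\tau)$ is worst-case optimal for majority queries.

Karpinski and Nekrich \cite{KN08} posed the majority problem with $\tau$ fixed in advance. Durocher et al.\ \cite{DHMNS13} solved it in optimal time with $O(n\lg(1/\tau+1))$ words. Chan et al.\ \cite{CDSW15} posed the minority problem and solved it in time $O(1/\tau)$ with $O(n)$ words, for $\tau$ given with the query. The best space bounds we know of for such variable $\tau$ are due to Belazzougui, Gagie, Munro, Navarro and Nekrich \cite{BGMNN}. They are expressed in terms of the entropy $H=\sum_a\frac{n_a}{n}\lg\frac{n}{n_a}$, where $a$ occurs $n_a$ times in $S$. If $\sigma$ is polynomial in the word size $w$, they reach optimal time in $nH+o(n)$ bits. On larger alphabets they need either $(1+\epsilon)nH+o(n)$ bits, or $nH+o(n)(H+1)$ bits and a superconstant slowdown. They left open whether this slowdown can be removed.

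Related work gives encodings of $O(n\lg(1/\tau))$ bits for fixed $\tau\le1/2$ \cite{NT16}, which Gawrychowski and Nicholson \cite{GN17} made time-optimal. These can be placed on top of a string compressed to its $q$th-order entropy $H_q$, but for small $\tau$ they are as large as the string. The dynamic structure of Gagie, He and Navarro \cite{GHN20} takes $nH_q+o(n\lg\sigma)$ bits and is slower by a factor $\lg n/\lg\lg n$.

\begin{table}[t]
\centering\small
\begin{tabular}{l|lll}
source & space in bits & time & condition\\ \hline
\cite{BGMNN} & $nH+o(n)$ & $O(1/\tau)$ & $\lg\sigma=O(\lg w)$\\
\cite{BGMNN} & $(1+\epsilon)nH+o(n)$ & $O(1/\tau)$ & \\
\cite{BGMNN} & $nH+o(n)(H+1)$ & $(1/\tau)\cdot\omega(1)$ & \\
\cite{GN17} & $nH_q+o(n\lg\sigma)+O(n\lg(1/\tau))$ & $O(1/\tau)$ & fixed $\tau$\\ \hline
Theorem~\ref{thm:main} & $nH+O(n)$ & $O(1/\tau)$ & \\
Theorem~\ref{thm:main} & $nH+\epsilon n$ & $O(1/\tau)$ & $\sigma=o(n)$\\
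Theorem~\ref{thm:low} & $nH+o(n)$ & $O(1/\tau)$ & $H=o(\sqrt{\lg n})$\\
Theorem~\ref{thm:low} & $nH+o(n)(H+1)$ & $O(1/\tau)$ & \\
Theorem~\ref{thm:lower} & $nH+\Omega(n)$ necessary & $O(1/\tau)$ & $\lg\sigma=\Theta(w)$, $\sigma=o(n)$\\
Theorem~\ref{thm:high} & $nH_q+o(n\lg\sigma)$ & $O(1/\tau)$ & $\sigma=\omega(1)$
\end{tabular}
\caption{Compressed structures for range majority. The threshold is variable unless noted, $\epsilon>0$ is any constant, and $q=o(\lg_\sigma n)$.}
\label{tab}
\end{table}

We call the space used beyond $nH$ bits the \emph{redundancy}. For optimal time on polynomial alphabets, the best known worst-case redundancy was thus $\epsilon n\lg n$. We show that the true order is $n$. Our results, listed in Table~\ref{tab}, are the following.
\begin{enumerate}
\item Time $O(1/\tau)$ is possible with redundancy $O(n)$, and with redundancy $\epsilon n$ when $\sigma=o(n)$. For $\sigma=o(n)$, any superconstant slowdown lowers the redundancy to $o(n)$.
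\item Time $O(1/\tau)$ is possible with redundancy $o(n)$ when $H=o(\sqrt{\lg n})$. Together with the first result, this answers the question of \cite{BGMNN}.
\item Time $O(1/\tau)$ with redundancy $o(n)$ is impossible in general, for instance when $\sigma=\sqrt n$ and $w=\Theta(\lg n)$. No assumption is made on how $S$ is represented.
\item Time $O(1/\tau)$ is possible with an index of $O(n(\lg\lg\sigma)^2)$ bits on top of any representation of $S$ with constant-time access.
\end{enumerate}

The structures of \cite{BGMNN} for large alphabets verify candidates by select queries on $S$, and fast select together with fast access is expensive in space \cite{Gol09}. In Section~\ref{sec:index} we build an index that uses only access. It is large only if many symbols recur at short distances. In Section~\ref{sec:compress} we show that in this case $S$ can be compressed by more than the size of the index. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:high} treats high-order entropy.

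\section{Preliminaries}

Our upper bounds are deterministic and worst-case, on a word RAM with $w=\Omega(\lg n)$ and multiplication. We assume $\sigma\le n$; rounding $\sigma$ up to a power of two will do no harm. In the cell-probe model, only the number of $w$-bit cells read from the structure is counted. We write $L=j-i+1$ for the length of the query range.

\subsection{Bitvectors, strings and trees}

We rely on three known results.
\begin{itemize}
\item[(A)] For any constant $c$, a bitvector of length $n$ with $m$ 1s can be stored in $O(m\lg(2+n/m)+n/\lg^c n)$ bits, with constant-time rank and select for both bit values \cite{Pat08}.
\item[(B)] A string of length $n$ and entropy $H$ over an alphabet of size $\lg^{O(1)}n$ can be stored in $nH+o(n)$ bits with constant-time access, rank and select \cite{FMMN07}. Within this space one can also answer majority and minority queries in time $O(1/\tau)$ \cite[Secs.\ 4.4 and 6.1]{BGMNN}.
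\item[(C)] An ordered tree can be stored in $O(1)$ bits per node so that the $x$th leaf, the preorder number of a node, and its ancestor at a given depth are found in constant time \cite{NS14}.
\end{itemize}

\subsection{Sorted lists}

We use the Elias--Fano code \cite{Eli74} for many lists at once. All numbers involved are $n^{O(1)}$.

\begin{lemma}\label{lem:lists}
Consider $Q$ nondecreasing lists, the $x$th having $m_x\ge0$ entries in $[0..U_x]$. They can be stored in $O(Q+\lg n+\sum_x m_x\lg(2+U_x/m_x))$ bits, with constant-time access to any length and any entry. If $\sum m_x\le m$ and $\sum U_x\le U$, the last sum is at most $m\lg(2+U/m)$.
\end{lemma}
\begin{proof}
Store the lowest $b_x=\lceil\lg(1+U_x/m_x)\rceil$ bits of each entry of list $x$ verbatim. The remaining high parts are at most $m_x$, so their increments take at most $2m_x$ bits in unary. Concatenate the low parts of all lists, and likewise the high parts. Two more bitvectors hold the numbers $m_x$ and $m_xb_x$ in unary. Select queries on the three unary bitvectors locate and decode any entry. The last claim holds because $m\lg(2+U/m)$ is concave, homogeneous of degree one, and increasing in both arguments.
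\end{proof}

\subsection{Scanning}

Any $N$ symbols, with attached data, can be \emph{grouped} by equality in time $O(N)$. We bucket them on the upper half of their bits, and then split each nonempty bucket on the lower half. This needs a scratch table of $O(\sqrt n\lg n)$ bits, whose touched entries are cleared after use. We count such scratch areas in the space of our structures. All other working space is proportional to the query time.

Let $k\le\sigma$ and $C\ge8$. A \emph{scan} takes $O(1)$ substrings of $S$, of total length $N=O(Ck)$, and performs one of these tasks on them:
\begin{itemize}
\item[(i)] count the occurrences of $O(k)$ given symbols;
\item[(ii)] list the symbols that occur more than $N/k$ times;
\item[(iii)] list $k$ distinct symbols, or all of them if there are fewer.
\end{itemize}

\begin{lemma}\label{lem:scan}
With constant-time access to $S$, a scan takes time $O(Ck)$. If $\sigma\ge2$ is a power of two and $S$ is stored packed, in $\lg\sigma$ bits per symbol, then a scan takes $O(1+Ck\lg\sigma/w)$ cell probes. If moreover $C\le\lg n/(\lg\sigma+\lg\lg n)^2$, it takes time $O(k)$ using tables of $o(n)$ bits.
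\end{lemma}
\begin{proof}
The first claim follows by grouping and the second is immediate. For the third, work with chunks of $B=\lfloor\lg n/(8\lg\sigma)\rfloor\ge1$ symbols. One table lookup sorts a chunk. Another takes two sorted chunks and returns their $B$ smallest symbols, with the number taken from each. Mergesort therefore sorts the substrings in time $O(1+(N/B)\lg N)$. This is $O(k)$, since $\lg N=O(\lg\sigma+\lg\lg n)$.

A further table tells how many symbols of a chunk are at most a given one. With it we can advance through the sorted sequence past $O(k)$ increasing values in total time $O(k+N/B)=O(k)$. This solves (iii). It also solves (i), once the given symbols have been sorted in the same way. For (ii), apply (i) to the symbols whose positions in sorted order are multiples of $\lfloor N/k\rfloor+1$.
\end{proof}

\section{An Index for Range Majority and Minority}\label{sec:index}

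In this section $\sigma\ge2$ and the parameter $C\ge8$ are powers of two. The \emph{gap} $g(p)$ is the distance from position $p$ to the previous occurrence of $S[p]$, or $\infty$ if there is none. Let
\[
\varphi(p)=\max\{0,\lfloor\lg(\sigma/g(p))\rfloor\},\qquad \Phi=\sum_p\varphi(p)\le n\lg\sigma .
\]
Our index will take $O((n+\Phi)\lg C/C)+o(n)$ bits. It keeps $O(1/\tau)$ candidates per dyadic interval, as in \cite{DHMNS13}, and stores a candidate's data only at maximal intervals, as in \cite{GN17}. The data are counts per block, in the spirit of \cite{GMR06}. The main difficulty is to identify a candidate and reach its counts without spending $\lg(1/\tau)$ bits on it.

\subsection{Structure}\label{sec:structure}

There is a \emph{level} for each $d\in[0..\lg\sigma]$, with parameter $k=\sigma/2^d$. Position $p$ is \emph{close} at level $d$ if $g(p)\le32k$. Let $\nu_d$ be the number of such positions. Then $\nu_d$ is nonincreasing in $d$. A position can be close only if $d\le\varphi(p)+5$, so
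\begin{equation}\label{eq:sum}
\sum_d\nu_d\le\Phi+6n .
\end{equation}

We build only the levels with $2Ck<n$. At such a level we cut $S$ into \emph{blocks} of length $Ck$, adding empty positions until the number of blocks is a power of two. The nodes of the complete binary tree over the blocks are called \emph{windows}. A window $v$ of height $b$ consists of $|v|=2^b$ blocks, and $v^+$ is its union with the adjacent windows of that height. There are $O(n/C)$ windows over all levels, so we can afford $O(1)$ bits for each.

At level $0$ we store, for every symbol, its cumulative counts at the ends of all blocks. These are $O(n/C)$ entries, which take $O(n\lg C/C)$ bits by Lemma~\ref{lem:lists}.

Now let $d\ge1$. Symbol $a$ is \emph{active} in $v$ if it occurs at least $C|v|/2$ times in $v^+$. At most $6k$ symbols are active in a window. The pair $(a,v)$ is a \emph{segment} if $a$ is active in $v$ but in no proper ancestor of $v$. Let $\Lambda_d$ be the sum of $|v|$ over all segments $(a,v)$ of the level.

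\begin{lemma}\label{lem:segments}
If $a$ is active in $v$, then $v^+$ contains at least $C|v|/4$ close occurrences of $a$. Moreover, $\Lambda_d\le24\nu_d/C$.
\end{lemma}
\begin{proof}
Let $a$ occur $m\ge C|v|/2\ge4$ times in $v^+$, whose length is at most $3Ck|v|\le6km$. Apart from the first, fewer than $6m/32$ of these occurrences have a gap above $32k$. Hence at least $m/2$ are close.

Fix $a$. The windows $v$ of its segments are disjoint and are covered by the intervals $v^+$. Take a minimal subfamily of these intervals with the same union. No position lies in three of its members. Each member has at most $3|v|$ blocks and at least $C|v|/4$ close occurrences of $a$. So the union has at most $24/C$ blocks per close occurrence of $a$. Summing over $a$ gives the bound.
\end{proof}

We store three components for the level.

\paragraph{Representatives.}
These tell us the symbol of a segment. For each power of two $d'\le\lg\sigma$, a bitvector $R_{d'}$ marks, for every symbol, every $(C/4)$th of its occurrences that are close at level $d'$. It has at most $4\nu_{d'}/C$ 1s. By (A) and the inequality $x\lg(n/x)\le d'x+n2^{-d'}$, it takes
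\[
O\big((\nu_{d'}\lg C+d'\nu_{d'}+n2^{-d'})/C+n/\lg^2n\big)
\]
bits. Monotonicity gives $\sum_{d'}d'\nu_{d'}\le2\sum_d\nu_d$. By \eqref{eq:sum}, all these bitvectors take $O((n+\Phi)\lg C/C)+o(n)$ bits.

Level $d$ uses $d'=2^{\lfloor\lg d\rfloor}$. Positions that are close at level $d$ are close at level $d'$. By Lemma~\ref{lem:segments}, each segment $(a,v)$ therefore has an occurrence of $a$ in $v^+$ that is marked in $R_{d'}$. We choose one as its representative. For each window $v$ we store the sorted list of the representatives of its $m_v$ segments, each given by its rank among the marked positions of $v^+$.

Over the windows of height $b$, these lists have at most $\Lambda_d/2^b\le24\nu_{d'}/(C2^b)$ entries, and their universes add up to at most $12\nu_{d'}/C$. By Lemma~\ref{lem:lists}, the entries take $O((\nu_{d'}/C)(b+1)/2^b)$ bits. The sum over $b$ is $O(\nu_{d'}/C)$. Since $d'\ge\lceil d/2\rceil$, the sum over all levels is $O((n+\Phi)/C)$.

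\paragraph{Active symbols.}
In the tree of windows, hang a new leaf below each block and add a new root on top. Then replace each window $v$ by a path of its $m_v$ segments, in order of their representatives, or contract it if $m_v=0$. We store the resulting tree by (C).

Let $\rho_v$ be the number of segments $(a,u)$ with $u\supseteq v$. They are exactly the ancestors, at depths $1,\dots,\rho_v$, of any leaf in $v$. Every symbol active in $v$ has exactly one of these segments. For each $v$ we store the sorted list of the depths of the segments of its active symbols, followed by $\rho_v$. This list takes $O(\rho_v+1)$ bits. A window $u$ contains fewer than $2|u|$ windows, so $\sum_v\rho_v\le2\Lambda_d$. The tree and these lists thus take $O(\nu_d/C)$ bits, plus $O(1)$ bits per window.

\paragraph{Counts.}
For each segment $(a,u)$ we store the $|u|$ cumulative counts of $a$ from the start of $u$ to the end of each of its blocks. These lists are indexed by preorder number in the tree, with empty lists for the root and the leaves. At most $1+C|u|/32$ occurrences of $a$ in $u$ are not close. Hence the universes add up to at most $\nu_d+\Lambda_d(1+C/32)=O(\nu_d)$. There are $\Lambda_d=O(\nu_d/C)$ entries, so they take $O(\nu_d\lg C/C)$ bits.

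\medskip
By \eqref{eq:sum}, the total over all levels is $O((n+\Phi)\lg C/C)+o(n)$ bits.

\subsection{Queries}\label{sec:queries}

We use the level with $k=\min\{\sigma,2^{\lceil\lg(1/\tau)\rceil}\}$. Thus $k<2/\tau$, and $k\ge1/\tau$ unless $k=\sigma$. If $L\le2Ck$, we scan the whole range. The candidates are all the symbols if $k=\sigma$, and those returned by task (ii) otherwise. Task (i) verifies them.

Let $L>2Ck$. The range consists of complete blocks and a \emph{fringe} of fewer than $2Ck$ positions at its two ends. If $k=\sigma$, level $0$ gives the count of every symbol in the complete blocks, and a scan adds the fringe.

Otherwise let $b$ be least with $2^bCk\ge L$. The range meets at most two windows of height $b$, and lies inside $v^+$ for each such window $v$. A $\tau$-majority occurs more than $L/k>2^{b-1}C$ times in the range, so it is active in each of these windows.

For each such $v$, and each depth $z$ listed for an active symbol of $v$, we do the following in constant time.
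\begin{enumerate}
\item Find the ancestor at depth $z$ of the first leaf of $v$. It is a segment $(a,u)$.
\item Use its preorder number to find its list of counts. The length of this list is $|u|$, which identifies $u$ among the ancestors of $v$.
\item The segment is number $z-(\rho_u-m_u)$ among those of $u$. Read its representative, turn it into a position by rank and select on $R_{d'}$, and access $S$ to obtain $a$.
\item Subtract two counts to obtain the occurrences of $a$ in the complete blocks of the range that lie in $v$.
\end{enumerate}
We group these at most $12k$ results by symbol, add them up, and add the counts from a scan of the fringe. No total exceeds the true frequency, and the total of a $\tau$-majority is exact. So we report the symbols whose totals exceed $\tau L$.

\subsection{Minorities}

As observed by Chan et al.\ \cite{CDSW15}, any $\lceil1/\tau\rceil$ distinct symbols of the range include a $\tau$-minority. It therefore suffices to collect at least $k$ distinct symbols of the range, or all of them if there are fewer, and to discard the majorities by grouping. If $L\le2Ck$, this is task (iii). For longer ranges we store first and last occurrences as in \cite[Sec.\ 6]{BGMNN}, but only where a scan would fail.

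At any level $d\ge0$, call a block \emph{poor} if it lies inside $[1..n]$ and has fewer than $k$ distinct symbols. Consider a window that is a right child and whose first block is poor. For it we list the offsets of the leftmost occurrences of its first $k$ distinct symbols, or of all if there are fewer. Left children are treated symmetrically, from their last block.

The lowest window containing the range splits it into a suffix of a left child and a prefix of a right child. For the prefix, we scan its part in the first block and access the listed positions that it contains. This yields $k$ distinct symbols of the prefix, or all of them. The suffix is handled likewise.

It remains to bound the space. In a poor block, fewer than $k$ positions hold the first occurrence of a symbol in the block, and the gaps of the others add up to less than $k\cdot Ck$. So at least $Ck-k-Ck/32\ge Ck/2$ of its positions are close. Hence there are at most $2\nu_d/(Ck)$ poor blocks, and at most $4\nu_d/(Ck)$ windows made only of poor blocks.

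A list that ends in the $x$th block of a right child $v$ takes $O(k\lg(2+Cx))=O(k\lg C\lg(2x))$ bits. The first $\max\{1,x-1\}$ blocks of $v$ are poor, so $\Omega(\lg(2x))$ windows made of poor blocks start where $v$ starts. We charge $O(k\lg C)$ bits to each. Distinct right children start at distinct blocks, so no window is charged twice. Left children are symmetric, and the level takes $O(\nu_d\lg C/C)$ bits.

\begin{lemma}\label{lem:index}
There is an index of $O((n+\Phi)\lg C/C)+o(n)$ bits that answers majority and minority queries with $O(1/\tau)$ operations and accesses to $S$, plus $O(1)$ scans with $k<2/\tau$.
\end{lemma}

\section{Range Majority and Minority in Compressed Space}\label{sec:compress}

\subsection{Succinct space}

We still assume that $\sigma$ is a power of two. The quantity $\Phi$, which makes the index large, also makes the string compressible.

\begin{lemma}\label{lem:save}
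We can store $S$ in $n\lg\sigma-\Phi/4+2n+o(n)$ bits with constant-time access.
\end{lemma}
\begin{proof}
Number the occurrences of each symbol from left to right. Either the odd-numbered or the even-numbered occurrences contribute at least $\Phi/2$ to $\Phi$. Let $G[p]=\varphi(p)$ at those positions and $G[p]=0$ elsewhere. If $G[p]=0$ we store $S[p]$, and otherwise we store $g(p)-1$. In both cases $\lg\sigma-G[p]$ bits suffice. Fields with the same value of $G$ go into one array, where they are located by rank on $G$. If $G[p]>0$, then $p-g(p)$ is an occurrence of the other parity, so its symbol is stored explicitly. Access thus takes constant time.

We store $G$ by (B). Since $\sum_{x\ge0}2^{-x/2-2}<1$, Gibbs' inequality bounds its size by $\sum_p(G[p]/2+2)+o(n)$. The total is at most $n\lg\sigma-\frac12\sum_pG[p]+2n+o(n)$.
\end{proof}

We now distinguish two cases. If $\Phi\ge16n$, Lemma~\ref{lem:save} uses at most $n\lg\sigma-\Phi/8+o(n)$ bits. We add the index of Lemma~\ref{lem:index} with a constant parameter, large enough that it takes at most $\Phi/8+o(n)$ bits. Then the total is at most $n\lg\sigma+o(n)$, and queries take time $O(1/\tau)$. If $\Phi<16n$, we store $S$ packed and add the index with parameter $C$.

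\begin{lemma}\label{lem:succinct}
For powers of two $\sigma\ge2$ and $C\ge8$, we can store $S$ in $n\lg\sigma+O(n\lg C/C)+o(n)$ bits with constant-time access. Majority and minority queries take time $O(1/\tau)$, plus $O(1)$ scans of a packed string with $k<2/\tau$.
\end{lemma}

\subsection{Optimally compressed space}\label{sec:entropy}

To pass from $\lg\sigma$ to $H$ for arbitrary $\sigma$, we use the alphabet partitioning of Barbay et al.\ \cite{BCGNN14}, applied to queries as in \cite{BGMNN}.

Let $\sigma'$ be the number of symbols that occur in $S$. Give each of them the label $\lceil\lg n\cdot\lg n_a\rceil$. Cut the sorted sequence of the symbols with a given label into \emph{classes} whose sizes are distinct powers of two. There are $O(\lg^3n)$ classes. Let $K[p]$ be the class of $S[p]$. Let $S_c$ be the subsequence of $S$ formed by class $c$, written over $[1..\sigma_c]$, where $\sigma_c$ is the size of the class. For $a$ in class $c$ we have $|S_c|\ge\sigma_cn_a2^{-1/\lg n}$. Writing $H_K$ for the entropy of $K$, we get
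\begin{equation}\label{eq:partition}
nH_K+\sum_c|S_c|\lg\sigma_c=\sum_c|S_c|\lg\frac{n\sigma_c}{|S_c|}\le nH+\frac n{\lg n}.
\end{equation}

We store $K$ by (B), and each $S_c$ with $\sigma_c\ge2$ by Lemma~\ref{lem:succinct}; classes of one symbol need nothing. We first pad each $S_c$ to length at least $\sqrt n$. This costs $o(n)$ bits in total and ensures that the lower-order terms add up to $o(n)$.

To recover the original symbols, we use select on the string $Z[1..n]$ in which $Z[a]$ is the label of $a$, or a null value if $a$ does not occur. A distribution on the positive integers with mean $x$ has entropy at most $\lg(ex)$. The nonzero frequencies have mean $n/\sigma'$, and they determine the labels. So (B) stores $Z$ in $O(\sigma'\lg(2n/\sigma'))+o(n)$ bits. Access to $S$ takes constant time.

For a majority query, we first find the $\tau$-majorities $c$ of $K[i..j]$. For each of them, rank on $K$ maps the range to a range of some length $L_c>\tau L$ in $S_c$. We query it with threshold $\tau_c=\tau L/L_c$. This finds exactly the $\tau$-majorities of $S[i..j]$, and $\sum_c1/\tau_c\le1/\tau$.

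For a minority query, we first look for a $\tau$-minority $c$ of $K[i..j]$. If there is one, any symbol in the corresponding range of $S_c$ is an answer. Otherwise every class in the range is a $\tau$-majority of $K[i..j]$, and we run a $\tau_c$-minority query on each.

Taking $C=\Theta(f)$ and the first bound of Lemma~\ref{lem:scan}, we obtain our main upper bound.

\begin{theorem}\label{thm:main}
Let $S[1..n]$ be a string over $[1..\sigma]$ with entropy $H$, and let $f\ge2$. There is a structure of
\[
nH+O\Big(\frac{n\lg f}{f}+\sigma\lg\frac{2n}{\sigma}\Big)+o(n)
\]
bits that gives constant-time access to $S$ and answers majority and minority queries, for variable $\tau$, in time $O(f/\tau)$. In particular, time $O(1/\tau)$ is possible in $nH+O(n)$ bits for every $\sigma\le n$, and in $nH+\epsilon n$ bits for any constant $\epsilon>0$ if $\sigma=o(n)$.
\end{theorem}

We may also choose $C$ separately for each class. Suppose $H=o(\sqrt{\lg n})$, and take $\lambda=o(\sqrt{\lg n})$ such that $H+\lg\lg n=o(\lambda)$. For the classes with $\lg\sigma_c\le\lambda$, the last bound of Lemma~\ref{lem:scan} allows $C=\Theta(\lg n/\lambda^2)=\omega(1)$ with no slowdown. By \eqref{eq:partition}, the other classes have total length at most $n(H+1)/\lambda=o(n)$, and for them we take $C=8$. Finally, every symbol with $1\le n_a\le n/2$ contributes at least $\lg n$ to $nH$. Hence $\sigma'\le1+nH/\lg n=o(n)$, and $Z$ takes $o(n)$ bits. The redundancy is therefore $o(n)$.

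This covers all strings with $H\le\lg^{1/4}n$. For the others, the $O(n)$ term of Theorem~\ref{thm:main} is $o(n)H$.

\begin{theorem}\label{thm:low}
Every string can be stored in $nH+o(n)(H+1)$ bits with constant-time access, so that majority and minority queries for variable $\tau$ take time $O(1/\tau)$. If $H=o(\sqrt{\lg n})$, then $nH+o(n)$ bits suffice.
\end{theorem}

\section{A Lower Bound on Large Alphabets}\label{sec:lower}

Consider a deterministic structure that stores every string in $[1..\sigma]^n$ in $s$ cells of $w\ge\lg\sigma$ bits, and answers majority queries with at most $f/\tau$ probes, where $f\ge1$. Let
\[
r=sw-n\lg\sigma,\qquad F=fw/\lg\sigma .
\]
We assume that $\sigma$ exceeds a large constant, that $F\le(\lg\sigma)^{1/3}$, and that $n\ge200F^2\sigma$. We will show that $r=\Omega(n/F^7)$. Since $H\le\lg\sigma$, this bounds the worst-case redundancy from below.

Like Golynski \cite{Gol09}, we delete some cells and see what the remaining ones say about them. If $r$ is small, the deleted cells are nearly independent. However, the answers to some majority queries reveal symbols that lack exactly one occurrence, which exactly one deleted cell must supply. Nearly independent cells cannot share out these symbols correctly unless the sharing is nearly fixed, and we show that it is not. A related conflict between independence and the absence of collisions underlies the bounds of Alekseev et al.\ \cite{AGMRS25} for permutations.

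We write $\Ent$ for Shannon entropy, $\Inf$ for mutual information, and $h$ for the binary entropy function. A random subset of an $N$-element set that contains each element with probability at most $x\le1/2$ has entropy at most $Nh(x)=O(Nx\lg(1/x))$.

\subsection{Critical positions}

Let $S$ be uniformly random, and let $M$ be the memory contents. The query on $S[p..p]$ with threshold $1/2$ returns $S[p]$ within $t=2F$ probes. We call it the \emph{access} to $p$. Thus $M$ determines $S$, so $\Ent(M)=sw-r$ and $r\ge0$.

Let $\theta=\lceil196F^2\rceil$. Fix $\lfloor n/(\theta\sigma)\rfloor$ disjoint intervals of length $\theta\sigma$; they cover at least half of $S$. From now on, ``position'' means a position in one of these intervals. The \emph{color} of a position is the pair formed by its interval and its symbol. There are $N=\sigma\lfloor n/(\theta\sigma)\rfloor$ colors and $\theta N$ positions. The \emph{test queries} are the majority queries on the intervals with $\tau=1/\sigma$. They report the colors with more than $\theta$ positions, and together they probe a set $P$ of at most $fN$ cells.

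A color is \emph{critical} if it has exactly $\theta+1$ positions, and then its positions are critical too. A position is critical with the probability that a binomial variable with parameters $\theta\sigma-1$ and $1/\sigma$ equals $\theta$. This value is a mode, and the variance is at most $\theta$. By Chebyshev's inequality, the probability is at least $\frac34/(4\sqrt\theta+1)\ge1/(7\sqrt\theta)$. So the expected number $\mu$ of critical positions satisfies
\begin{equation}\label{eq:mu}
\mu\ge N\sqrt\theta/7\ge2FN,\qquad\mu=\Omega(n/F).
\end{equation}
Let $X$ be $S$ with everything except the critical positions replaced by blanks. Then $\Ent(S\mid X)\le(n-\mu)\lg\sigma$, so $\Ent(X)\ge\mu\lg\sigma$.

\subsection{Hiding cells}

Let $\eta>0$ be a small constant, and put
\[
\delta=\eta/F^6,\qquad\alpha=\delta t\theta=\Theta(\eta/F^3).
\]
Let $D$ contain each cell with probability $\delta$, independently of the other cells and of $S$. The cells of $D'=D\setminus P$ are \emph{hidden}. The \emph{view} $V$ consists of $D$, $D'$, and the contents of all cells that are not hidden. We write $M_A$ for the contents of a set $A$ of cells, and $\bar A$ for its complement.

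\begin{lemma}\label{lem:view}
We have $\Ent(M\mid V)\ge w\,\Ex|D'|-r$ and $\Ent(X\mid V)\ge\frac12\delta\mu\lg\sigma-r$.
\end{lemma}
\begin{proof}
Given $D$ and $M_{\bar D}$, we can describe $V$ by the contents of $D\cap P$, in the order in which the test queries first probe them. This is a prefix-free code, which is decoded by simulating those queries. Hence
\[
\Ent(V\mid D,M_{\bar D})\le w\,\Ex|D\cap P|\le\delta fNw=\delta FN\lg\sigma\le\tfrac12\delta\mu\lg\sigma .
\]
The first inequality gives $\Ent(V\mid D)\le w(s-\Ex|D'|)$. The first claim follows, because $\Ent(M\mid V)=\Ent(M)-\Ent(V\mid D)$.

By the chain rule, and since conditioning does not increase entropy,
\[
\Ent(M_{\bar D}\mid X,D)\ge\sum_{c=1}^s(1-\delta)\,\Ent(M_c\mid X,M_1,\dots,M_{c-1})=(1-\delta)(sw-r-\Ent(X)).
\]
Also $\Ent(M_{\bar D}\mid D)\le(1-\delta)sw$. Therefore
\[
\Ent(X\mid D,M_{\bar D})=\Ent(X)+\Ent(M_{\bar D}\mid X,D)-\Ent(M_{\bar D}\mid D)\ge\delta\,\Ent(X)-r .
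\]
Subtracting the bound on $\Ent(V\mid D,M_{\bar D})$ gives the second claim.
\end{proof}

A position is \emph{stuck} if its access probes a hidden cell; it is stuck \emph{at} the first such cell. The expected number of stuck positions is at most $\alpha N$, and a given color has one with probability at most $\alpha$. The view determines which positions are stuck at which cells, the colors of all other positions, and the answers to the test queries. So it determines the set $U$ of the reported colors that have at most $\theta$ positions that are not stuck. Every color in $U$ has a stuck position, and every critical stuck position has its color in $U$.

A color is \emph{bad} if the accesses to its positions together probe at least two cells of $D$, and \emph{good} otherwise. Given $S$, a color with $m$ positions is bad with probability at most $(\delta tm)^2/2$. Since $\Ex[m^2]\le\theta^2+\theta\le2\theta^2$, each color is bad with probability at most $\alpha^2$. The accesses of a good color in $U$ probe exactly one hidden cell, which we call its \emph{owner}.

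For a set $A$ of cells, let $Y_A$ be the set of colors in $U$ that have a stuck position whose access probes no hidden cell outside $A$. Then $Y_A$ is determined by $V$, $A$ and $M_{D'\cap A}$. A good color in $U$ belongs to $Y_A$ exactly when its owner belongs to $A$.

\begin{lemma}\label{lem:half}
Let $A$ be a uniformly random set of cells, independent of $S$ and $D$. Then $\Ent(Y_A\mid V,A)\le r+Nh(\alpha^2)$.
\end{lemma}
\begin{proof}
By data processing and Lemma~\ref{lem:view},
\[
\Inf(Y_A;Y_{\bar A}\mid V,A)\le\Inf(M_{D'\cap A};M_{D'\setminus A}\mid V,A)\le w\,\Ex|D'|-\Ent(M\mid V)\le r .
\]
The sets $Y_A$ and $U\setminus Y_{\bar A}$ differ only in bad colors. So their symmetric difference has entropy at most $Nh(\alpha^2)$, and this also bounds $\Ent(Y_A\mid Y_{\bar A},V,A)$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Recovering the critical positions}

Let $J=\lceil\lg\sigma\rceil$. We use $J$ random sets to match the good colors with their owners.

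\begin{lemma}\label{lem:recover}
We have $\Ent(X\mid V)\le Jr+\Delta$, where
\[
\Delta=(J+1)Nh(\alpha^2)+2\delta t\alpha\mu J+Nh(\alpha)+\alpha N(4+\lg(w+1)).
\]
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_J$ be independent copies of $A$. We describe $X$ to a decoder who knows $V$ and these sets. First we reveal $Y_{A_1},\dots,Y_{A_J}$, the set of bad colors, and the set of colors with a stuck position. By Lemma~\ref{lem:half}, their conditional entropy is at most $Jr+(J+1)Nh(\alpha^2)+Nh(\alpha)$. Then we write the following prefix-free code.
\begin{enumerate}
\item For each stuck position, two bits tell whether it is critical and whether its color is good.
\item For each critical stuck position with a bad color, we write its symbol in $J$ bits. Given $S$, a critical position is in this case only if $D$ contains one of the at most $t$ cells of its access, and another of the at most $t(\theta+1)$ cells probed for its color. This has probability at most $\delta^2t^2(\theta+1)\le2\delta t\alpha$. The expected cost is at most $2\delta t\alpha\mu J$.
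\item We write the contents of every cell at which at least $w$ positions are stuck. This costs at most one bit per stuck position. The decoder can now complete the accesses of the positions of good color that are stuck at these cells.
\item Let $p$ be any remaining critical stuck position, stuck at cell $c$. Its \emph{candidates} are the good colors $a\in U$ of its interval such that, for all $x\le J$, we have $a\in Y_{A_x}$ if and only if $c\in A_x$. The decoder knows the candidates, and the color of $p$ is one of them. We write its index among them. Fewer than $w$ colors have owner $c$. Given $S$ and $D$, a color with another owner is a candidate with probability at most $2^{-J}\le1/\sigma$. So the expected number of candidates is at most $w+1$. By concavity, the index takes at most $1+\lg(w+1)$ bits in expectation.
\end{enumerate}
The decoder now knows the colors of all critical stuck positions. A color with a stuck position is critical exactly when it is one of these. For every other color, the view gives all its positions. So the decoder knows the critical colors and their positions, that is, $X$.
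\end{proof}

We now compare $\Delta$ with $\delta\mu\lg\sigma$. By \eqref{eq:mu}, $\alpha N=O(\delta\mu F^2)$. The first two terms of $\Delta$ are therefore
\[
O(F^2\alpha\lg(1/\alpha))\cdot\delta\mu\lg\sigma=O(\eta\lg(1/\eta))\cdot\delta\mu\lg\sigma .
\]
Since $F\le(\lg\sigma)^{1/3}$ and $w\le F\lg\sigma$, the last two terms are
\[
O(\delta\mu F^2\lg(w/\alpha))=O\big(\delta\mu(\lg\sigma)^{2/3}\lg(\eta^{-1}\lg\sigma)\big).
\]
Choosing first $\eta$ small and then $\sigma$ large, we get $\Delta\le\frac14\delta\mu\lg\sigma$. Lemmas~\ref{lem:view} and~\ref{lem:recover} then give $(J+1)r\ge\frac14\delta\mu\lg\sigma$. Thus $r=\Omega(\delta\mu)=\Omega(n/F^7)$.

\begin{theorem}\label{thm:lower}
Let $f\ge1$, $w\ge\lg\sigma$ and $F=fw/\lg\sigma$. Suppose that $\sigma$ is sufficiently large, $F\le(\lg\sigma)^{1/3}$ and $n\ge200F^2\sigma$. Any deterministic structure for strings in $[1..\sigma]^n$ that answers majority queries with at most $f/\tau$ probes to $w$-bit cells needs $n\lg\sigma+\Omega(n/F^7)$ bits in the worst case.
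\end{theorem}

The proof uses only access and the single threshold $1/\sigma$. Hence fixing $\tau=1/\sigma$ in advance does not avoid the bound, as long as constant-time access is kept.

The theorem has a converse. With $C=\Theta(F)$ and the second bound of Lemma~\ref{lem:scan}, the structure of Section~\ref{sec:entropy} makes $O(f/\tau)$ probes. For $\sigma=o(n)$ its redundancy is $O(n\lg(2F)/F)+o(n)$, which is $o(n)$ when $F\to\infty$. Suppose instead that $F$ is bounded for infinitely many $n$, with $w\ge\lg n$. For those $n$ we have $\lg\sigma=\Omega(\lg n)$, and Theorem~\ref{thm:lower} gives redundancy $\Omega(n)$.

\begin{corollary}\label{cor:iff}
Let $2\le\sigma=o(n)$, $w\ge\lg n$ and $f\ge1$ be functions of $n$. Majority queries can be answered with $O(f/\tau)$ cell probes in $nH+o(n)$ bits, for all strings in $[1..\sigma]^n$, if and only if $\lg\sigma=o(fw)$.
\end{corollary}

\section{High-Order Compressed Space}\label{sec:high}

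Section~\ref{sec:compress} changes the representation of $S$. We now give an index of $O(n(\lg\lg\sigma)^2)$ bits that works with any representation with constant-time access. Round $\sigma\ge4$ up to a power of two, and define $k$ as in Section~\ref{sec:queries}. Majority queries with $k=\sigma$ are answered by level $0$, built with parameter $8$ in $O(n)$ bits. For the others we build the index of Lemma~\ref{lem:index} with $C=\Theta(\lg\sigma)$, which takes $O(n\lg\lg\sigma)$ bits. We must reduce the number of scanned positions from $O(Ck)$ to $O(k)$.

\subsection{Long ranges}

Let $L>2Ck$. We cut every block into $C$ \emph{pieces} of length $k$. Each segment $(a,u)$ gets one counter per piece of $u$, holding the number of occurrences of $a$ in that piece. With prefix sums of these counters, the algorithm of Section~\ref{sec:queries} has a fringe of fewer than $2k$ positions.

At level $d$ we concatenate the counters in preorder. A list of cumulative segment lengths, of size linear in the tree and in $\Lambda_d$, locates those of each segment. There are at most $C\Lambda_d\le24n$ counters, and their sum is at most $n$. Let $N_d$ of them be nonzero. We mark these in a bitvector and store their cumulative sums in a list, using $O(N_d\lg(2+n/N_d)+n/\lg^2n)$ bits.

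At most $\Lambda_d$ nonzero counters are the first nonzero counter of their segment within a block. We charge any other to the first occurrence $p$ of its symbol in its piece. Then $p$ and $p-g(p)$ share a block but not a piece. Blocks and pieces are aligned intervals of lengths $Ck$ and $k$, so for a fixed $p$ this happens at no more than $\lg C$ levels. Thus
\[
\sum_dN_d\le\sum_d\Lambda_d+n\lg C=O(n\lg\lg\sigma).
\]
By concavity over the $\lg\sigma$ levels, the counters take $O(n(\lg\lg\sigma)^2)$ bits.

\subsection{Short ranges}

Let $L\le2Ck$, so that $\tau L<4C$. If $\tau L<2$, we scan the range. Otherwise let $z$ be the power of two with $2z\le\tau L<4z$. We build the following for each of the $O(\lg\lg\sigma)$ possible values of $z$.

Cut the occurrences of each symbol into groups of $z$ consecutive ones, dropping an incomplete last group. Cut $[1..n]$ into intervals of length $z$. Any $x$ groups contain $xz$ positions, so they meet at least $x$ intervals. By Hall's theorem, we can pick one \emph{sample} from each group with no two in the same interval. A bitvector marks the samples. The range contains $O(L/z)=O(1/\tau)$ samples. Each $\tau$-majority has a whole group in the range, and so it has a sample there.

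The \emph{neighbors} of a sample $p$ are $p$ itself and the $4z$ preceding and $4z$ following occurrences of $S[p]$, as far as they exist. For each sample in the range, we count its neighbors in the complete pieces of the range, and add the occurrences of its symbol in the remaining fewer than $2k$ positions. If the symbol occurs $m$ times in the range, this total lies between $\min\{m,4z+1\}$ and $m$. So it exceeds $\tau L$ exactly when $m$ does.

Since $L<4zk$, it remains to count the neighbors between $p$ and a multiple $x$ of $k$ with $|x-p|\le4zk$. We describe the case $x\ge p$; the other is symmetric. For $p\le y\le p+4z\sigma$, let $\ell\ge0$ be least with $y-p\le4z2^\ell$, and give $y$ the key
\[
\big(\ell,\ \lceil y/2^\ell\rceil-\lfloor p/2^\ell\rfloor\big)\in[0..\lg\sigma]\times[0..4z+1].
\]
Keys are lexicographically nondecreasing in $y$. The value of $\ell$ for $x$ is at most $\lg k$, so $2^\ell$ divides $x$. Hence $y\le x$ if and only if the key of $y$ is at most the key of $x$.

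For each sample and each possible key, in order, we write a 1 for every following neighbor with that key, and then a 0. Two select queries for 0s give the desired count. There are at most $n/z$ samples, so this bitvector has length $O(n\lg\sigma)$ and $O(n)$ 1s. By (A) it takes $O(n\lg\lg\sigma)$ bits. Over all $z$ the space is $O(n(\lg\lg\sigma)^2)$.

\subsection{Minorities}

We use Sadakane's version \cite{Sad07} of Muthukrishnan's listing algorithm \cite{Mut02}. With $O(n)$ bits, including a scratch array of $\sigma$ bits, it lists $k$ distinct symbols of a range (or all, if there are fewer) in $O(k)$ time and accesses. As before, we discard the majorities.

Finally, Ferragina and Venturini \cite{FV07} store $S$ in $nH_q+o(n\lg\sigma)$ bits with constant-time access, for any $q=o(\lg_\sigma n)$. This gives our last result.

\begin{theorem}\label{thm:high}
For $\sigma\ge4$ there is an index of $O(n(\lg\lg\sigma)^2)$ bits that answers majority and minority queries, for variable $\tau$, with $O(1/\tau)$ time and accesses to $S$. Hence, if $\sigma=\omega(1)$ and $q=o(\lg_\sigma n)$, both queries can be answered in time $O(1/\tau)$ within $nH_q+o(n\lg\sigma)$ bits.
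\end{theorem}

\section{Conclusions}

Range majorities can be found in optimal time with a constant number of bits per symbol beyond the entropy. For $\sigma=o(n)$ this constant can be made as small as desired, and when $\lg\sigma=\Theta(w)$ it cannot be replaced by $o(1)$. Our results leave three questions open.
\begin{itemize}
\item Corollary~\ref{cor:iff} is a statement about cell probes. On a RAM with $w=\Theta(\lg n)$, we reach redundancy $o(n)$ in optimal time for $\lg\sigma=o(\sqrt{\lg n})$, and rule it out for $\lg\sigma=\Omega(\lg n)$ with $\sigma=o(n)$. What happens in between? Any superconstant speedup of scans on packed strings would close the gap.
\item In the range of Theorem~\ref{thm:lower}, and up to $o(n)$ terms, the redundancy for $\sigma=o(n)$ lies between $\Omega(n/F^7)$ and $O(n\lg(2F)/F)$. What is the right exponent?
\item Our lower bound concerns majorities only. Can minorities be found in time $O(1/\tau)$ within $nH+o(n)$ bits for all $\sigma=o(n)$?
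\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AGMRS25} Y. Alekseev, M. G\"o\"os, K. Myasnikov, A. Riazanov and D. Sokolov. Sampling permutations with cell probes is hard. arXiv:2512.02724, 2025.
\bibitem{BCGNN14} J. Barbay, F. Claude, T. Gagie, G. Navarro and Y. Nekrich. Efficient fully-compressed sequence representations. \emph{Algorithmica}, 2014.
\bibitem{BGMNN} D. Belazzougui, T. Gagie, J. I. Munro, G. Navarro and Y. Nekrich. Range majorities and minorities in arrays. \emph{Algorithmica}, 2021. Section numbers refer to arXiv:1606.04495, 2016.
\bibitem{CDSW15} T. M. Chan, S. Durocher, M. Skala and B. T. Wilkinson. Linear-space data structures for range minority query in arrays. \emph{Algorithmica}, 2015.
\bibitem{DHMNS13} S. Durocher, M. He, J. I. Munro, P. K. Nicholson and M. Skala. Range majority in constant time and linear space. \emph{Information and Computation}, 2013.
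\bibitem{Eli74} P. Elias. Efficient storage and retrieval by content and address of static files. \emph{Journal of the ACM}, 1974.
\bibitem{FMMN07} P. Ferragina, G. Manzini, V. M\"akinen and G. Navarro. Compressed representations of sequences and full-text indexes. \emph{ACM Transactions on Algorithms}, 2007.
\bibitem{FV07} P. Ferragina and R. Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theoretical Computer Science}, 2007.
\bibitem{GHN20} T. Gagie, M. He and G. Navarro. Compressed dynamic range majority and minority data structures. \emph{Algorithmica}, 2020.
\bibitem{GN17} P. Gawrychowski and P. K. Nicholson. Optimal query time for encoding range majority. \emph{Proc.\ WADS}, 2017. arXiv:1704.06149.
\bibitem{Gol09} A. Golynski. Cell probe lower bounds for succinct data structures. \emph{Proc.\ SODA}, 2009.
\bibitem{GMR06} A. Golynski, J. I. Munro and S. S. Rao. Rank/select operations on large alphabets: a tool for text indexing. \emph{Proc.\ SODA}, 2006.
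\bibitem{KN08} M. Karpinski and Y. Nekrich. Searching for frequent colors in rectangles. \emph{Proc.\ CCCG}, 2008.
\bibitem{Mut02} S. Muthukrishnan. Efficient algorithms for document retrieval problems. \emph{Proc.\ SODA}, 2002.
\bibitem{NS14} G. Navarro and K. Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Transactions on Algorithms}, 2014.
\bibitem{NT16} G. Navarro and S. V. Thankachan. Optimal encodings for range majority queries. \emph{Algorithmica}, 2016.
\bibitem{Pat08} M. P\u{a}tra\c{s}cu. Succincter. \emph{Proc.\ FOCS}, 2008.
\bibitem{Sad07} K. Sadakane. Succinct data structures for flexible text retrieval systems. \emph{Journal of Discrete Algorithms}, 2007.
\end{thebibliography}

\end{document}
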